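\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal{C}}

\title{Bifurcation of limit cycles and invariant tori from a fold-fold singularity in multidimensional switched systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two smooth vector fields in $\R^n$ that are switched by a relay with thresholds $\pm\mu$ and have an invisible fold-fold singularity when $\mu=0$. In the plane, small hysteresis is known to turn a stable singularity of this kind into an attracting limit cycle. We extend the bifurcation theorem to every dimension. One explicit number decides whether a cycle of amplitude of order $\mu^{1/3}$ is born, and one explicit matrix gives its stability. For $n=3$ we determine, outside explicit exceptional values of the coefficients, the fate of every solution in a neighborhood that does not depend on $\mu$. The cycle can be attracting, repelling or a saddle, and it is accompanied by an attracting invariant torus exactly when two explicit inequalities hold. In particular, an asymptotically stable singularity in $\R^3$ can produce a repelling cycle and an attracting torus. The proofs rest on the averaged system $\dot v=Mv+\kappa v_1^{-1/2}e_1$, which we justify at all small scales, including those of grazing and chattering.
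\end{abstract}

\noindent{\bf Key words.} Switched system, hysteresis, fold-fold singularity, Teixeira singularity, limit cycle, invariant torus, averaging

\smallskip
\noindent{\bf AMS subject classifications.} 37G15, 34A36, 34C29, 93C30

\section{Introduction}
We study the small oscillations of the relay system
\begin{gather}
\dot x=f^i(x,y,z),\qquad \dot y=g^i(x,y,z),\qquad \dot z=h^i(x,y,z),\label{sys}\\
i:=R\ \text{ if }\ x=\mu,\qquad i:=L\ \text{ if }\ x=-\mu.\label{rule}
\end{gather}
Here $x,y\in\R$, $z\in\R^{n-2}$, $n\ge2$, the fields $F^i=(f^i,g^i,h^i)$ are $C^3$ near the origin, and $\mu>0$ is small. Put $\sigma_R=1$ and $\sigma_L=-1$. A solution starts from a point and a letter $i$ with $\sigma_ix>-\mu$. It follows $F^i$ until it first reaches $\sigma_ix=-\mu$, transversally or not, and then continues with the other letter. We call a cycle \emph{simple} if it has two switches per period.

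For $\mu=0$ one obtains the reduced system
\begin{equation}\label{red}
(\dot x,\dot y,\dot z)=F^L\ \text{ if }x<0,\qquad (\dot x,\dot y,\dot z)=F^R\ \text{ if }x>0,
\end{equation}
understood in the sense of Filippov \cite{Fil}. We assume that the origin is an invisible fold-fold singularity of \eqref{red}, that is,
\begin{equation}\label{ff}
f^L(0)=f^R(0)=0,\qquad \nabla f^R(0)\cdot F^R(0)<0<\nabla f^L(0)\cdot F^L(0).
\end{equation}
We also assume that
\begin{equation}\label{opp}
F^R(0)\ \text{is a negative multiple of}\ F^L(0).
\end{equation}
Nothing is lost by \eqref{opp}. If it fails, some linear function increases at a positive rate along both fields, and all solutions leave a fixed neighborhood of the origin.

For $n=2$, Makarenkov \cite{Mak} found conditions under which a limit cycle of amplitude of order $\mu^{1/3}$ bifurcates from the origin. He proved its uniqueness and attractivity for initial points in a cusp $\mu\le C|y|^3$. This bifurcation is number 17 in Simpson's catalogue \cite{Sim}. Recently Novaes, Santana and Simpson \cite{NSS} treated planar analytic systems with tangencies of any even order and a first nonzero Lyapunov coefficient of any order, again in a cusp-shaped region. They show that a stable singularity produces an attracting cycle and an unstable one produces none. The extension to three dimensions is posed as a problem in \cite[Section 4]{Mak}, where attraction in a large set is singled out as the step whose proof is planar.

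For $n=3$ and transversal fold lines, \eqref{ff} is the Teixeira singularity \cite{Fil,Tei}. Its dynamics without hysteresis, including the bifurcation at \eqref{opp}, is analyzed by Colombo and Jeffrey \cite{CJ}. For linear plants of any dimension, relay cycles are studied by {\AA}str\"om \cite{Ast}, and the envelope of fast oscillations near a double tangency is computed by Johansson, Barabanov and {\AA}str\"om \cite{JBA}. Invariant tori of other nonsmooth systems are detected by averaging in \cite{CNR}. We know of no earlier bifurcation theorem for the general system \eqref{sys}--\eqref{rule} at a fold-fold singularity with $n\ge3$.

This paper solves the problem from \cite{Mak}. Theorem~\ref{thmN} gives the existence, uniqueness, size and multipliers of the simple cycle in every dimension, and a criterion for it to attract a full neighborhood of the origin. Theorem~\ref{thm3} classifies the local dynamics for $n=3$, with no restriction on the initial point or on the number of switches. It shows that the planar dichotomy does not survive in space: the cycle need not attract, even if the singularity is asymptotically stable, and the attractor can be a torus.

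The main difficulty is that for $n\ge3$ solutions do not stay in a cusp. They can drift into the region where \eqref{red} slides, chatter there, and come out again. We therefore do not use a Poincar\'e map to follow them. We use an energy that evolves almost linearly between switches and gains a fixed amount at each switch. The Poincar\'e map is needed only after the solution has been confined to the scale $|y|\sim\mu^{1/3}$.

The plan is as follows. Section~\ref{s:nf} introduces the energy, and section~\ref{s:av} derives the averaged system. Section~\ref{s:P} treats the Poincar\'e map. Section~\ref{s:3} analyzes the case $n=3$, and section~\ref{s:main} assembles the main theorems. Section~\ref{s:app} gives two applications. Two auxiliary proofs are placed in the appendices.

\section{The main result}

We first normalize the system. Make a linear change of variables that preserves $x$, and multiply each field by a positive constant, which changes only the speed along trajectories. By \eqref{ff}--\eqref{opp} this yields the first two of the relations
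\begin{equation}\label{norm}
F^i(0)=(0,-\sigma_i,0),\qquad a_i:=f^i_y(0)>0,\qquad h^i_y(0)=0,\qquad i=L,R.
\end{equation}
For the third, replace $z$ by $z+k_1x+k_2y^2$, where $h^i_y(0)+a_ik_1-2\sigma_ik_2=0$ for $i=L,R$. These equations are solvable because $a_L+a_R>0$. From now on \eqref{norm} is assumed.

With all derivatives taken at the origin, define the $(n-1)\times(n-1)$ matrices
\begin{equation}\label{M}
M_i=\begin{pmatrix}\dfrac23(f^i_x+g^i_y)+\dfrac{\sigma_i}{3a_i}f^i_{yy}&\ \dfrac{2\sigma_i}{a_i}f^i_z\\[3mm]
\dfrac{\sigma_ia_i}{3}h^i_x+\dfrac16h^i_{yy}&h^i_z\end{pmatrix},\qquad
M=\frac{M_L+M_R}{2}=\begin{pmatrix}m&\ell\\ c&B\end{pmatrix},
\end{equation}
where $m$ is a scalar. We assume throughout that $\det B\ne0$. Let $e_1$ be the first coordinate vector of $\R^{n-1}$, and put
\begin{equation}\label{const}
\alpha=m-\ell B^{-1}c=\frac{\det M}{\det B},\quad J=M+\frac\alpha2e_1e_1^T,\quad
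\beta=\frac1{a_L}+\frac1{a_R},\quad \eps=(\beta\mu)^{1/3}.
\end{equation}
For $n=2$ the blocks $\ell,c,B$ are absent, conditions on $B$ are void, and $M=\alpha=m$.

\subsection{The normal form in the neighborhood of a fold-fold singularity}\label{s:nf}

Along a solution with current letter $i$ put
\[
E=y^2+\frac{2\sigma_ix}{a_i},\qquad u=(E,z)\in\R^{n-1}.
\]
We take $u$ to be right-continuous in time. At every switch $E$ jumps by exactly $2\beta\mu$. Since $\sigma_ix\ge-\mu$, we have $0\le y^2\le E+C\mu$. Hence
\begin{equation}\label{size}
|u|+\mu\le\rho\quad\Longrightarrow\quad x=O(\rho),\quad y=O(\rho^{1/2}),\quad z=O(\rho).
\end{equation}
Here and below $\rho$ is small, and the constants do not depend on $\mu$ or on the solution. In particular, for small $\mu$ the state is near the origin if and only if $u$ is small.

\begin{lemma}\label{l:nf}
There are a matrix $\widehat M$ and vectors $b_L,b_R$ such that the function
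\[
\tilde u=u+y\widehat Mu-\frac{2xy}{3a_i}\,b_i
\]
has the following properties while $|u|+\mu\le\rho$. One has $\tilde u=u+O(\rho^{3/2})$. Between switches, $\dot u=O(\rho)$ and $\dot{\tilde u}=Mu+O(\rho^{3/2})$. At a switch, $\tilde u$ jumps by $2\beta\mu\,(e_1+O(\rho^{1/2}))$.
\end{lemma}

\begin{proof}
By \eqref{norm}, \eqref{size} and Taylor's formula,
\begin{align*}
\dot E&=2g^i_yy^2+\frac{2\sigma_i}{a_i}\Big(f^i_xx+f^i_zz+\frac12f^i_{yy}y^2\Big)+O(\rho^{3/2}),\\
\dot z&=h^i_xx+h^i_zz+\frac12h^i_{yy}y^2+O(\rho^{3/2}).
\end{align*}
Substituting $x=\sigma_ia_i(E-y^2)/2$, we get, for a constant vector $b_i$,
\begin{equation}\label{udot}
\dot u=M_iu+(y^2-E/3)\,b_i+O(\rho^{3/2}).
\end{equation}
Moreover,
\[
\frac d{dt}(xy)=\frac{3a_i}2(y^2-E/3)+O(\rho^{3/2}),\qquad \frac d{dt}(yu)=-\sigma_iu+O(\rho^{3/2}).
\]
Take $\widehat M=(M_R-M_L)/2$, so that $M_i=M+\sigma_i\widehat M$. This gives the formula for $\dot{\tilde u}$. At a switch $|x|=\mu$, so $\tilde u-u$ jumps by $O(\mu|y|)$.
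\end{proof}

\begin{lemma}\label{l:arc}
Consider a piece of a solution on which $|u|+\mu\le\rho$, and let $\rho\to0$.
\begin{itemize}
\item[(a)] A time interval without switches on which $E\le E_0$ has length at most $(2+o(1))\sqrt{E_0+C\mu}$.
\item[(b)] Let $\mu=o(\rho)$ and fix $\eta>0$. If $E\ge\eta\rho$ at a switch to the letter $i$, then $\sigma_iy>0$ at this switch, and the next switch comes after time $(2+o(1))\sqrt E$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $\dot y=-\sigma_i+o(1)$ and $y^2\le E+C\mu$. By (a), $E$ varies by $O(\rho^{3/2})$ between two switches. So in case (b) we have $|y|=(1+o(1))\sqrt E$ at both switches. When an arc with letter $k$ ends, $\sigma_kf^k\le0$. This gives $\sigma_ky\le O(\rho)$, hence $\sigma_ky<0$. Thus $\sigma_iy$ is positive at the first switch and negative at the second.
\end{proof}

\subsection{The averaged system}\label{s:av}

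The two lemmas suggest that the switches feed $E$ at the rate $\beta\mu/\sqrt E$. Accordingly, for $v=(H,Z)\in[0,\infty)\times\R^{n-2}$ and $\kappa\ge0$ we consider
\begin{equation}\tag{$A_\kappa$}
dv=Mv\,dt+e_1\,d\lambda ,
\end{equation}
where $v$ and $\lambda$ are continuous and the following rule applies.
\begin{itemize}
\item If $\kappa>0$, then $H>0$ after the initial time and $d\lambda=\kappa H^{-1/2}dt$.
\item If $\kappa=0$, then $H\ge0$, $\lambda$ is nondecreasing, and $H\,d\lambda=0$.
\end{itemize}
Thus $(A_0)$ is a linear system with reflection at $H=0$, known as a Skorokhod problem; see \cite{Tan} for the uniqueness argument used below. The family is invariant under the scaling $(v,\kappa)\mapsto(\rho v,\rho^{3/2}\kappa)$. Its solutions satisfy
\begin{equation}\label{radial}
\frac12\frac d{dt}|v|^2=v\cdot Mv+\kappa\sqrt H .
\end{equation}
In particular, a nonzero solution of $(A_0)$ never vanishes. A solution defined for all $t\in\R$ is called \emph{entire}.

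\begin{proposition}\label{p:av}
Let $\rho_j\to0$ and $\kappa_j=\beta\mu_j/\rho_j^{3/2}\to\kappa\in[0,\infty)$. Consider solutions of \eqref{sys}--\eqref{rule} with $\mu=\mu_j$ and $u_j(0)/\rho_j\to v_0$. Then, for every $T>0$, these solutions exist on $[0,T]$ for large $j$, and $u_j/\rho_j$ converges uniformly on $[0,T]$ to the unique solution of $(A_\kappa)$ with $v(0)=v_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Uniqueness.} For two solutions of $(A_\kappa)$ we have $(H-\bar H)(d\lambda-d\bar\lambda)\le0$, both for $\kappa>0$ and for $\kappa=0$. Hence $d|v-\bar v|^2\le2\|M\|\,|v-\bar v|^2dt$, which gives uniqueness. By \eqref{radial} we can fix $K$ so that a solution starting at $v_0$ satisfies $|v|\le K-1$ for as long as it is defined in $[0,T]$.

\emph{Step 2: Compactness.} Put $v_j=(H_j,Z_j)=u_j/\rho_j$. Let $T_j\le T$ be the largest time such that $|v_j|\le K$ on $[0,T_j)$. Let $\lambda_j(t)$ be the number of switches in $(0,t]$ multiplied by $2\beta\mu_j/\rho_j=2\kappa_j\sqrt{\rho_j}$. On $[0,T_j]$, Lemma~\ref{l:nf} gives
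\begin{equation}\label{inteq}
v_j(t)=v_j(0)+\int_0^tMv_j\,dt'+\lambda_j(t)e_1+O\big(\sqrt{\rho_j}\,(1+\lambda_j(t))\big).
\end{equation}
The first component shows that $\lambda_j$ is bounded, so the error term tends to zero uniformly. Fix $\eta>0$. Counting switches with Lemma~\ref{l:arc}, we obtain, uniformly in $t_1<t_2$,
\begin{align}
\lambda_j(t_2)-\lambda_j(t_1)&=\kappa\int_{t_1}^{t_2}H_j^{-1/2}dt+o(1)&&\text{if }H_j\ge\eta\text{ on }(t_1,t_2),\label{c1}\\
\lambda_j(t_2)-\lambda_j(t_1)&\ge\kappa\eta^{-1/2}(t_2-t_1)-o(1)&&\text{if }H_j\le\eta\text{ on }(t_1,t_2).\label{c2}
\end{align}
For arbitrary $t_1<t_2$, let $t'$ be the supremum of the times in $[t_1,t_2]$ with $H_j\le\eta$, or $t'=t_1$ if there are none. Use the first component of \eqref{inteq} on $[t_1,t']$, together with $H_j\ge-o(1)$, and use \eqref{c1} on $[t',t_2]$. The result is
\[
0\le\lambda_j(t_2)-\lambda_j(t_1)\le\eta+(K\|M\|+\kappa\eta^{-1/2})(t_2-t_1)+o(1).
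\]
Since $\eta$ is arbitrary, $\lambda_j$ and $v_j$ are asymptotically equicontinuous. Extend them as constants beyond $T_j$. Along a subsequence, $T_j\to T_*$ and $(v_j,\lambda_j)$ converges uniformly to a continuous pair $(v,\lambda)$.

\emph{Step 3: The limit.} On $[0,T_*]$ we have $dv=Mv\,dt+e_1d\lambda$, $H\ge0$ and $d\lambda\ge0$. By \eqref{c1}, $d\lambda=\kappa H^{-1/2}dt$ wherever $H>0$. Suppose that $\kappa>0$ and $H(t_0)=0$ with $t_0>0$. Apply \eqref{c2} with $\kappa\eta^{-1/2}>K\|M\|$. It shows that $H$ is strictly increasing just before $t_0$, which contradicts $H\ge0$. So $v$ solves $(A_\kappa)$, and $|v|\le K-1$. This forces $T_j=T$ for large $j$. By uniqueness the whole sequence converges.
\end{proof}

Every pair $(v_0,\kappa)$ arises in this way, as one sees by starting from $x=0$. So $(A_\kappa)$ has a global forward solution for every $v_0$. This solution depends continuously on $(v_0,\kappa)$. Indeed, given a convergent sequence of data, approximate the $j$th solution within $1/j$ by a rescaled solution of \eqref{sys}--\eqref{rule} with $\rho_j<1/j$, and apply the proposition again.

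\begin{corollary}\label{c:blow}
Let $\mu_j\to0$, $t_j\to\infty$ and $\sup_{[0,t_j]}|u_j|\to0$. Put $\rho_j=|u_j(t_j)|+\eps_j^2$. Along a subsequence, $\beta\mu_j/\rho_j^{3/2}\to\kappa$ and $u_j(t_j+\cdot)/\rho_j$ converges locally uniformly to an entire solution $v$ of $(A_\kappa)$ with $|v(0)|+\kappa^{2/3}=1$.
\end{corollary}

We call $(v,\kappa)$ a \emph{blow-up at the times $t_j$}.

\begin{proof}
For each $T$ the sequence $u_j(t_j-T)/\rho_j$ is bounded. Otherwise, rescaling by $|u_j(t_j-T)|$ would give a solution of $(A_0)$ with $|v(-T)|=1$ and $v(0)=0$, contrary to \eqref{radial}. Now apply Proposition~\ref{p:av} and a diagonal argument.
\end{proof}

We say that solutions are \emph{confined} if there are a neighborhood $U$ of the origin and constants $K,\mu_0>0$ such that, for $0<\mu<\mu_0$, every solution that stays in $U$ for all $t\ge0$ satisfies
\[
\limsup_{t\to\infty}|u(t)|\le K\eps^2 .
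\]

\begin{corollary}\label{c:conf}\mbox{}
\begin{itemize}
\item[(a)] If $\alpha>0$ and $B$ has no eigenvalue on the imaginary axis, then for small $\mu$ every solution leaves a fixed neighborhood of the origin.
\item[(b)] If $(A_0)$ has no nonzero bounded entire solution, then solutions are confined.
\item[(c)] If no nonzero entire solution of $(A_0)$ is bounded for $t\le0$, then there is $K$ such that $\sup_{t\ge0}|u(t)|\le K(|u(0)|+\eps^2)$ whenever $|u(0)|+\eps^2$ is small enough.
\end{itemize}
\end{corollary}

\begin{proof}
If (a) or (b) fails, there are $\mu_j\to0$ and solutions with $\sup_{t\ge0}|u_j|\to0$. Put $R_j=\limsup_{t\to\infty}|u_j|+\eps_j^2$. After discarding initial time intervals we have $|u_j|\le2R_j$, and we can choose times
\begin{equation}\label{peak}
t_j\to\infty\quad\text{with}\quad |u_j(t_j)|+\eps_j^2\ge R_j/2 .
\end{equation}
A blow-up $(v,\kappa)$ at such times is bounded. If (b) fails we can also arrange $\eps_j^2/R_j\to0$. Then $\kappa=0$ and $v\neq0$, a contradiction.

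In case (a), the bounded function $W=H-\ell B^{-1}Z$ satisfies $dW=\alpha H\,dt+d\lambda$. For $\kappa>0$ the function $\alpha H+\kappa H^{-1/2}$ has a positive minimum, so $\kappa=0$. Also $H\in L^1(\R)$. The bounded solution $Z$ of $\dot Z=BZ+cH$ is the convolution of $cH$ with an exponentially decaying kernel, so $Z\in L^1(\R)$. Thus $W$ is monotone and integrable, which gives $W\equiv0$. Then $H\equiv0$ and $Z\equiv0$, a contradiction.

If (c) fails, there are solutions with $d_j=|u_j(0)|+\eps_j^2\le j^{-2}$ for which $|u_j|$ reaches the level $jd_j$ at a first time $t_j$. Proposition~\ref{p:av} with $\rho_j=jd_j$ shows that $t_j\to\infty$. The blow-up at $t_j$ is a nonzero entire solution of $(A_0)$ that is bounded for $t\le0$, a contradiction.
\end{proof}

\subsection{The Poincar\'e map}\label{s:P}

Let $r>0$ be a scale and write $\beta\mu=\kappa r^3$. We use $v=(H,Z)=u/r^2$ as the coordinate on the section $\{x=\mu,\ y>0,\ i=R\}$.

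\begin{lemma}\label{l:P}
For $(v,\kappa)$ in a compact subset of $\{H>0\}\times\R$ and small $|r|$, there is a $C^1$ function $D$ with
\[
D(v,\kappa,0)=4\sqrt H\,\big(Mv+\kappa H^{-1/2}e_1\big)
\]
such that, for $r,\kappa>0$, the Poincar\'e map is $P(v)=v+rD(v,\kappa,r)$.
\end{lemma}

\begin{proof}
Put $x=r^2X$, $y=rY$, $z=r^2Z$ and divide time by $r$. By \eqref{norm} and Taylor's formula,
\[
X'=a_iY+r\tilde f^i,\qquad Y'=-\sigma_i+r\tilde g^i,\qquad Z'=r\tilde h^i,
\]
where $\tilde f^i,\tilde g^i,\tilde h^i$ are $C^1$ in $(X,Y,Z,r)$. The thresholds become $X=\pm r\kappa/\beta$. For $r=0$ the trajectory consists of two parabolic arcs of duration $2\sqrt H$. They meet $X=0$ only at their ends, and do so transversally. Hence the switching times extend as $C^1$ functions of $(v,\kappa,r)$.

Along the arcs $v'=rG^i$, where $G^i=(2Y\tilde g^i+2\sigma_i\tilde f^i/a_i,\ \tilde h^i)$ is $C^1$. Each switch adds $2r\kappa e_1$ to $v$. So $D$ is the sum of $4\kappa e_1$ and the integrals of $G^R$ and $G^L$ over the two arcs. By \eqref{udot}, $G^i=M_iv+(Y^2-H/3)b_i$ for $r=0$. The last term has zero integral, because $Y$ runs between $\pm\sqrt H$ at unit speed.
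\end{proof}

The next statement finds all small simple cycles. It does not require $\alpha\ne0$.

\begin{proposition}\label{p:simple}
There are $r_0>0$, a neighborhood $U$ of the origin, and a $C^1$ function $\kappa(r)$ on $[0,r_0)$ with $\kappa(0)=-\alpha$, such that the following holds. For each $r\in(0,r_0)$ with $\kappa(r)>0$, the system with $\beta\mu=r^3\kappa(r)$ has a simple cycle $\Gamma_r$. Every simple cycle in $U$ is one of these. As $r\to0$, on $\Gamma_r$ one has $\max|y|\sim r$ and $x,z=O(r^2)$. The period is asymptotic to $4r$, and the multipliers are $1+4r(\nu+o(1))$, where $\nu$ runs over the eigenvalues of $J$.
\end{proposition}

\begin{proof}
\emph{Step 1: Existence.} The equation $D((1,Z),\kappa,r)=0$ has the solution $\kappa=-\alpha$, $Z=-B^{-1}c$ at $r=0$. Its Jacobian in $(\kappa,Z)$ there is $4\left(\begin{smallmatrix}1&\ell\\0&B\end{smallmatrix}\right)$. The implicit function theorem gives a locally unique solution $(\kappa(r),Z(r))$, and hence $\Gamma_r$. Along this branch $D_v\to4(M-\frac12\kappa(0)e_1e_1^T)=4J$. The remaining asymptotics follow from the proof of Lemma~\ref{l:P}.

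\emph{Step 2: Uniqueness.} Consider a sequence of simple cycles shrinking to the origin, each with its switch to $R$ at $t=0$. Let $T$ be the period and $\rho=\max|u|+\mu$. Then $\rho\to0$, and $T=O(\rho^{1/2})$ by Lemma~\ref{l:arc}(a). Since $\tilde u$ is periodic,
\[
0=\int_0^TMu\,dt+4\beta\mu e_1+O(T\rho^{3/2}+\mu\rho^{1/2}).
\]
Hence $\mu=O(T\rho)$. It follows that $u(t)=u(0)+O(\rho^{3/2})$, that $|u(0)|\sim\rho$, and that
\[
Mu(0)+\frac{4\beta\mu}Te_1=O(\rho^{3/2}).
\]
The lower rows give $z(0)=-B^{-1}cE(0)+O(\rho^{3/2})$, so $|E(0)|$ is comparable to $\rho$. As $E\ge-C\mu$, we can write $E(0)=r^2$ with $r>0$. Lemma~\ref{l:arc}(b) gives $y(0)>0$ and $T\sim4r$. The first row now gives $\beta\mu/r^3\to-\alpha$, while $z(0)/r^2\to-B^{-1}c$. By the local uniqueness in Step 1, the cycles eventually coincide with $\Gamma_r$.
\end{proof}

For $\alpha<0$, system $(A_1)$ has exactly one equilibrium,
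\[
v_*=|\alpha|^{-2/3}(1,-B^{-1}c),
\]
and its linearization there is $J$. By an \emph{attracting invariant torus} of \eqref{sys}--\eqref{rule} we mean the union of the trajectories through an attracting closed $C^1$ invariant curve of $P$.

\begin{proposition}\label{p:transfer}
Let $\alpha<0$, let $J$ have no eigenvalue on the imaginary axis, and let solutions be confined. Then there is a neighborhood $U$ of the origin such that the following holds for small $\mu$.
\begin{itemize}
\item[(a)] If $v_*$ is the only bounded entire solution of $(A_1)$, then every solution that stays in $U$ converges to the simple cycle.
\item[(b)] Suppose that $(A_1)$ has an attracting hyperbolic closed orbit $\gamma$, and that every bounded entire solution other than $v_*$ tends to $\gamma$ as $t\to+\infty$. Then there is an attracting invariant torus of diameter $O(\mu^{1/3})$ in $U$, and every solution that stays in $U$ converges to this torus or to the simple cycle.
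\end{itemize}
\end{proposition}

\begin{proof}
Use Lemma~\ref{l:P} with $r=\eps$ and $\kappa=1$.

\emph{Step 1: Near $v_*$.} The map $P$ has a fixed point $v_\eps\to v_*$, which is the simple cycle. Since $J$ is hyperbolic, there is a quadratic form $Q$ whose derivative along $\dot w=Jw$ is positive definite. In a small neighborhood $N_*$ of $v_*$, independent of $\eps$, we therefore have
\[
Q(P(v)-v_\eps)-Q(v-v_\eps)\ge C^{-1}\eps|v-v_\eps|^2 .
\]
So an orbit of $P$ that stays in $N_*$ converges to $v_\eps$. By Lemma~\ref{l:arc}, a solution with $u/\eps^2\in N_*$ for all large $t$ defines such an orbit.

\emph{Step 2: Near $\gamma$.} Let $k=\lfloor1/\eps\rfloor$. By the convergence of Euler's method and of its variational equation, $P^k$ converges in $C^1$ near $\gamma$ to the time-one map of the field $D(\cdot,1,0)$. For this map $\gamma$ is an attracting normally hyperbolic circle. Such a circle persists \cite{Fen,HPS}: every $C^1$-close map has a nearby invariant $C^1$ circle, which attracts a fixed neighborhood $N_\gamma$ of $\gamma$ and is the maximal invariant set in it. Let $\gamma_\eps$ be this circle for $P^k$. The circle $P(\gamma_\eps)\subset N_\gamma$ is also $P^k$-invariant, so $P(\gamma_\eps)=\gamma_\eps$. This gives the torus.

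\emph{Step 3: All solutions.} Take $U$ from the definition of confinement. Suppose that, for some $\mu_j\to0$, there are solutions that stay in $U$ and violate the conclusion. By Step 1, $u_j/\eps_j^2$ lies outside $N_*$ at arbitrarily late times. By confinement, a blow-up at such times is, after scaling, a bounded entire solution $v\ne v_*$ of $(A_1)$. In case (a) this is a contradiction. In case (b), $v$ tends to $\gamma$. Then for large $j$ the function $u_j/\eps_j^2$ spends a unit time interval in $N_\gamma$. The solution crosses the section during this interval and so converges to the torus, again a contradiction.
\end{proof}

\subsection{The dynamics in dimension three}\label{s:3}

In this section $n=3$, so $m,\ell,c,B$ are scalars. Put
\[
\tau=\tr M,\qquad \Delta=\det M,\qquad s=-2B,\qquad \chi(p)=p^2-\tau p+\Delta ,
\]
and assume $B\Delta\ne0$. Then $\alpha=\Delta/B$, $\det J=\frac32\Delta$ and $\tr J=\tau-\Delta/s$. Real roots of $\chi$ are denoted by $p_-\le p_+$. If $B<0<\Delta$, define
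\begin{equation}\label{tau}
\tau_0=\frac{\Delta}{2|B|},\qquad
\tau_1=\min_{0<p\le s}\Big(p+\frac\Delta p\Big)=
\begin{cases}2\sqrt\Delta,&\Delta\le4B^2,\\ \tau_0+2|B|,&\Delta\ge4B^2.\end{cases}
\end{equation}
Clearly $\tau_0<\tau_1$. The equilibrium $v_*$ is a sink for $\tau<\tau_0$ and a source for $\tau>\tau_0$. If $0<\tau<\tau_1$, any real roots of $\chi$ exceed $s$. If $\tau>\tau_1$, then $0<p_-<\min\{s,p_+\}$.

Changing the sign of $z$ if necessary, we assume $\ell\ge0$. For $H>0$ introduce the scale-invariant quantities
\[
q=\kappa H^{-3/2},\qquad p=m+\ell Z/H+q .
\]
Along $(A_\kappa)$ we have $p=\dot H/H$. Eliminating $Z$ gives
\begin{equation}\label{lien}
\ddot H-(\tau-q/2)\dot H+\Delta H+B\kappa H^{-1/2}=0,
\end{equation}
and therefore
\begin{equation}\label{pq}
\dot p=-\chi(p)+\tfrac12q(s-p),\qquad \dot q=-\tfrac32pq .
\end{equation}

\begin{lemma}\label{l:A0}
Let $\ell>0$. Every nonzero entire solution of $(A_0)$ is of one of the following types.
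\begin{itemize}
\item[(i)] $H\equiv0$ and $Z=-Ce^{Bt}$ with $C>0$.
\item[(ii)] The roots of $\chi$ are real, and $H=C_-e^{p_-t}+C_+e^{p_+t}>0$ with $C_\pm\ge0$.
\item[(iii)] The roots of $\chi$ are real, $H>0$ for $t<t_0$, $p\to p_-$ as $t\to-\infty$, and $v$ is as in (i) for $t\ge t_0$.
\end{itemize}
For any $\ell\ge0$, the hypothesis of Corollary~\ref{c:conf}(b) holds unless $\ell>0$ and $B<0<p_-$. The hypothesis of Corollary~\ref{c:conf}(c) holds if $B<0<\Delta$ and $\tau<2\sqrt\Delta$.
\end{lemma}

\begin{proof}
If $H(t_0)=0$ then $Z(t_0)<0$, since $Z(t_0)>0$ would make $H$ strictly increasing near $t_0$. By uniqueness, $v$ is then as in (i) for $t\ge t_0$. So either $H\equiv0$, or $\{H>0\}=(-\infty,t_0)$ with $t_0\le+\infty$. On this interval $\ddot H-\tau\dot H+\Delta H=0$, and positivity forces real roots. If $t_0=+\infty$ we get (ii). Otherwise $H$ is a positive multiple of $e^{p_-(t-t_0)}-e^{p_+(t-t_0)}$, or of $(t_0-t)e^{p_-t}$ for a double root. This is (iii).

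Since $B\Delta\neq0$, types (i) and (ii) are unbounded, and type (iii) is bounded only if $B<0<p_-$. If $B<0<\Delta$ and $\tau<2\sqrt\Delta$, any real roots are negative, so all three types are unbounded as $t\to-\infty$.

If $\ell=0$, then $\frac d{dt}H^2=2mH^2$ with $m=\Delta/B$, and $\dot Z=BZ$ when $H\equiv0$. Both claims follow in this case too.
\end{proof}

\begin{proposition}\label{p:plane}
Let $\alpha<0$, and let $\tau\ne\tau_0,\tau_1$ if $B<0<\Delta$. If $B<0<\Delta$ and $\tau_0<\tau<\tau_1$, then $(A_1)$ has exactly one closed orbit. This orbit is hyperbolic and attracting, and every bounded entire solution other than $v_*$ tends to it. In all other cases $v_*$ is the only bounded entire solution.
\end{proposition}

\begin{proof}
A bounded entire solution stays away from $H=0$, because $\dot H\ge1$ on it whenever $H$ is small. So the Poincar\'e--Bendixson theorem applies. If $\Delta<0<B$, the only equilibrium is a saddle. Then there are no closed orbits and no homoclinic loops, and the claim follows.

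If $B<0<\Delta$, then $v_*$ is a sink or a source, and it suffices to determine the closed orbits. For $\ell=0$ there are none, since the system is triangular; in this case $\tau<0$. Let $\ell>0$. Denote by $\langle\cdot\rangle$ the time average over a closed orbit. Then $\langle p\rangle=0$, and the characteristic exponent of the orbit is the mean divergence $d=\tau-\langle q\rangle/2$.

\emph{Step 1: Every closed orbit has $d<0$.} For $\tau>\tau_0$ this is proved in Appendix~\ref{a:lien}. For $\tau<\tau_0$ we have $\chi(s)=s^2+s(\tau_0-\tau)>0$. The line $p=s$ is crossed in one direction only, so the orbit lies in $p<s$. By \eqref{pq},
\[
\frac d{dt}\ln(s-p)=\frac{\chi(s)}{s-p}+\tau-s-p-\frac q2 .
\]
Averaging and Jensen's inequality give
\[
d=s-\chi(s)\Big\langle\frac1{s-p}\Big\rangle\le s-\frac{\chi(s)}s=\tau-\tau_0<0 .
\]
All closed orbits surround $v_*$. Between two attracting closed orbits, or between one of them and a sink, a backward trajectory would tend to a closed orbit that is not attracting. Hence there is at most one closed orbit, and there is none for $\tau<\tau_0$.

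\emph{Step 2: No closed orbit for $\tau>\tau_1$.} On $p=p_-$ we have $\dot p>0$, so a closed orbit lies in $p<p_-$. There
\[
\frac d{dt}\ln(p_--p)=p_+-p-\frac q2\cdot\frac{s-p}{p_--p}<p_+-p-\frac q2 .
\]
Thus $\langle q\rangle/2<p_+$ and $d>p_->0$, contrary to Step 1.

\emph{Step 3: Existence for $\tau_0<\tau<\tau_1$.} Take a nonconstant solution with $p(0)<s$. As $\chi(s)>0$, it satisfies $p<s$, and hence $\ell Z\le(s-m)H$, for all $t\ge0$. Suppose it is unbounded. Choose $t_j$ with $|v(t_j)|=\max_{[0,t_j]}|v|\to\infty$. By continuous dependence on $(v_0,\kappa)$, a subsequence of $v(t_j+\cdot)/|v(t_j)|$ converges to a nonzero entire solution of $(A_0)$. This limit is bounded for $t\le0$, which excludes type (i) of Lemma~\ref{l:A0}. It also satisfies $\ell Z\le(s-m)H$, which excludes types (ii) and (iii) because $p_->s$. So the solution is bounded. As $v_*$ is a source, it tends to a closed orbit.
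\end{proof}

It remains to prove confinement. When $B<0<p_-$, system $(A_0)$ has a family of loops homoclinic to the origin. We must show that a solution of \eqref{sys}--\eqref{rule} cannot follow such loops again and again. We do so by looking at entry and exit times, as in the Butler--McGehee lemma of persistence theory; see \cite{BW}.

\begin{proposition}\label{p:conf}
Let $\tau\ne\tau_1$ if $B<0<\Delta$. Then solutions are confined.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:A0} we may assume $\ell>0$ and $B<0<p_-$. For a small $\delta>0$ define the following sets of pairs $(v,\kappa)$:
\[
\cC_0=\{Z<0,\ H\le\delta|Z|,\ \kappa^{2/3}\le\delta|Z|\},\qquad
\cC_\pm=\{H>0,\ |p-p_\pm|\le\delta,\ q\le\delta^2\}.
\]
They are scale-invariant, and $\cC_0$ is disjoint from $\cC_\pm$. We say that a solution of \eqref{sys}--\eqref{rule} is in one of these sets when $(u,\beta\mu)$ is.

Suppose confinement fails, and take solutions $u_j$ as in the proof of Corollary~\ref{c:conf}(b). Choose two sequences $t_j,t_j'$ satisfying \eqref{peak}, with $t_j'-t_j\to\infty$. Both blow-ups are of type (iii). So, along a subsequence, $u_j$ spends a time interval $I_j$ in $\cC_0$ and a later interval $I_j'$ in $\cC_-$, and the lengths of both intervals tend to infinity. We take these intervals to be maximal.

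\emph{Case 1: $\tau<\tau_1$, so that $s<p_-$.} We claim that every entire solution of $(A_\kappa)$ with $\kappa>0$ satisfies $p\le s$. Suppose $p(0)>s$ and pick $p_0$ with $s<p_0<\min\{p(0),p_-\}$. On $p=p_0$ we have $\dot p<0$. Hence $p>p_0$ and $H\le H(0)e^{p_0t}$ for all $t\le0$. From $\dot Z=BZ+cH$ we get $Z=O(e^{-st/2})$ as $t\to-\infty$. Therefore $\dot H=mH+\ell Z+\kappa H^{-1/2}\to+\infty$ as $t\to-\infty$, which is incompatible with $H>0$. This proves the claim.

Now blow up at the left ends of $I_j'$. The limit lies in $\cC_-$ for $t\ge0$. By the maximality of $I_j'$, it has $q=\delta^2$ or $|p-p_-|=\delta$ at $t=0$. For $\delta<p_--s$ the claim gives $\kappa=0$, so $q\equiv0$. For small $\delta$, Lemma~\ref{l:A0} then gives $p\equiv p_-$, a contradiction.

\emph{Case 2: $\tau>\tau_1$.} Fix $p_0$ with $p_-<p_0<\min\{s,p_+\}$. Blow up at the right ends of $I_j$. The limit lies in $\cC_0$ for $t\le0$, and has $H=\delta|Z|$ or $\kappa^{2/3}=\delta|Z|$ at $t=0$. None of the solutions in Lemma~\ref{l:A0} does this, so $\kappa>0$.

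Suppose that $p\le p_0$ for all $t\le0$. Then $H^{-1/2}=O(e^{p_0|t|/2})$. In $\cC_0$ we have $\frac d{dt}\ln|Z|\le B+|c|\delta$, so $|Z|\ge|Z(0)|e^{(s/2-|c|\delta)|t|}$. If $2|c|\delta<s-p_0$, it follows that $H^{-1/2}=o(|Z|)$, and
\[
\frac d{dt}\frac H{|Z|}=-\ell+O(\delta)+o(1)\le-\frac\ell2\qquad\text{as }t\to-\infty .
\]
This contradicts $H/|Z|\le\delta$. So $p>p_0$ at some time, and this persists because $\dot p>0$ on $p=p_0$. By \eqref{pq}, $q\to0$ and $p\to p_+$ as $t\to+\infty$. Consequently $u_j$ enters $\cC_+$ for large $j$.

In $\cC_+$ we have $\dot q\le-\frac32(p_+-\delta)q$ and $\dot H\ge(p_+-\delta)H$. On the sides $p=p_+\pm\delta$ we have $\dot p=\mp\delta(p_+-p_-)+O(\delta^2)$. So the time-one map of the averaged system sends $\cC_+$ into the set where its defining inequalities are strict, and multiplies $H$ by at least $e^{p_+-\delta}$. Modulo scaling, $\cC_+$ is compact. Proposition~\ref{p:av} therefore shows the following for large $j$ and all $t$: if $u_j$ is in $\cC_+$ at time $t$, then it is in $\cC_+$ at time $t+1$, and $E_j(t+1)\ge e^{p_+/2}E_j(t)$. This contradicts the boundedness of $u_j$.
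\end{proof}

\subsection{The main theorems}\label{s:main}

In both theorems $F^L$ and $F^R$ are $C^3$ fields that satisfy \eqref{ff}--\eqref{opp} and are normalized as in \eqref{norm}. The quantities $M,B,\alpha,\beta,J$ are given by \eqref{M}--\eqref{const}.

\begin{theorem}\label{thmN}
Let $n\ge2$ and $\det B\ne0$. There are neighborhoods $U_0\subset U$ of the origin and $\mu_0>0$ such that the following holds for $0<\mu<\mu_0$.
\begin{itemize}
\item[(a)] If $\alpha>0$, then $U$ contains no simple cycle. If in addition $B$ has no eigenvalue on the imaginary axis, then every solution leaves $U$.
\item[(b)] If $\alpha<0$, then $U$ contains exactly one simple cycle. With $r=(\beta\mu/|\alpha|)^{1/3}$ and $\mu\to0$, it has $\max|y|\sim r$ and period asymptotic to $4r$. Its multipliers are $1+4r(\nu+o(1))$, where $\nu$ runs over the eigenvalues of $J$. In particular, it is orbitally asymptotically stable if all $\operatorname{Re}\nu<0$, and unstable if some $\operatorname{Re}\nu>0$.
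\item[(c)] Suppose that $SM+M^TS$ is negative definite for some symmetric positive definite matrix of the form $S=\operatorname{diag}(1,S_0)$. Then $\alpha<0$, and the simple cycle is orbitally asymptotically stable and attracts every solution that starts in $U_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition~\ref{p:simple} and Corollary~\ref{c:conf}(a). For $\alpha<0$ the function $r^3\kappa(r)$ is strictly increasing near $0$, so Proposition~\ref{p:simple} gives (b).

In case (c), the vector $w=(1,-B^{-1}c)$ satisfies $Mw=\alpha e_1$, so $\alpha=w^TSMw<0$. Next, $SJ+J^TS=SM+M^TS+\alpha e_1e_1^T$ is negative definite, so $J$ is stable. Write $H_*$ for the first component of $v_*$. Along $(A_1)$, the function $V=(v-v_*)^TS(v-v_*)$ satisfies
\[
\dot V=(v-v_*)^T(SM+M^TS)(v-v_*)+2(H-H_*)(H^{-1/2}-H_*^{-1/2})\le-C^{-1}V .
\]
Hence $v_*$ is the only bounded entire solution. The same inequality holds for $v^TSv$ along $(A_0)$, because $H\,d\lambda=0$. Now apply Corollary~\ref{c:conf}(b),(c) and Proposition~\ref{p:transfer}(a).
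\end{proof}

\begin{theorem}\label{thm3}
Let $n=3$, $\tau=\tr M$, $\Delta=\det M$ and $B\Delta\ne0$. If $B<0<\Delta$, assume also that $\tau$ differs from the numbers $\tau_0<\tau_1$ in \eqref{tau}. There are neighborhoods $U_0\subset U$ of the origin and $\mu_0>0$ such that the following holds for $0<\mu<\mu_0$.

If $B\Delta>0$, every solution leaves $U$. If $B\Delta<0$, then $U$ contains exactly one simple cycle $\Gamma$, and one of four cases occurs.
\begin{itemize}
\item[(a)] $\Delta<0<B$. The cycle is a saddle, and every solution that stays in $U$ converges to it.
\item[(b)] $B<0<\Delta$ and $\tau<\tau_0$. The cycle is attracting, and every solution that stays in $U$ converges to it.
\item[(c)] $B<0<\Delta$ and $\tau_0<\tau<\tau_1$. The cycle is repelling, and $U$ contains an attracting invariant torus of diameter $O(\mu^{1/3})$. Every solution that stays in $U$ either lands on $\Gamma$ in finite time or converges to the torus.
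\item[(d)] $B<0<\Delta$ and $\tau>\tau_1$. The cycle is repelling, and every solution either lands on $\Gamma$ in finite time or leaves $U$.
\end{itemize}
Moreover, if $B<0<\Delta$ and $\tau<2\sqrt\Delta$, then every solution that starts in $U_0$ stays in $U$.
\end{theorem}

\begin{proof}
Since $\alpha=\Delta/B$, the first two assertions are contained in Theorem~\ref{thmN}. The type of $\Gamma$ follows from $\det J=\frac32\Delta$ and $\tr J=\tau+\Delta/(2B)$. Propositions~\ref{p:plane} and~\ref{p:conf} verify the hypotheses of Proposition~\ref{p:transfer}, which describes the solutions that stay in $U$. A solution can converge to a repelling cycle only by landing on it. The last assertion follows from Lemma~\ref{l:A0} and Corollary~\ref{c:conf}(c).
\end{proof}

\begin{remark}
For $n=2$ the hypothesis of Theorem~\ref{thmN}(c) is just $\alpha<0$. We thus recover the bifurcation theorem of \cite{Mak} for $C^3$ fields, with the cusp replaced by a full neighborhood. The number $2\alpha$ equals the Lyapunov coefficient $V_2$ of \cite{NSS}. The coefficient printed in the arXiv version of \cite{Mak} gives the term $f_{yy}$ a different relative weight.
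\end{remark}

\begin{remark}
Proposition~\ref{p:simple} also covers $\alpha=0$. If the fields are analytic, so is $\kappa(r)$. When its leading term is $\kappa_kr^k$ with $\kappa_k>0$, there is exactly one small simple cycle, of amplitude asymptotic to $(\beta\mu/\kappa_k)^{1/(k+3)}$. Otherwise there is none. For quadratic tangencies this is an $n$-dimensional form of the scaling law in \cite{NSS}.
\end{remark}

\section{Applications}\label{s:app}

\subsection{A switched oscillator with several masses}
Consider
\begin{equation}\label{mass}
\ddot w+\mathsf C\dot w+\mathsf Kw=(d^i,0,\dots,0)^T,\qquad w\in\R^N,
\end{equation}
where $\mathsf C$ and $\mathsf K$ are symmetric positive definite and $d^R<0<d^L$. The force is switched by \eqref{rule} with $x=w_1$. The case of one mass is considered in \cite{Mak}.

\begin{proposition}
For small $\mu>0$, system \eqref{mass} has an orbitally asymptotically stable limit cycle with $\max|\dot w_1|\sim(3|d^Ld^R|\mu/\mathsf C_{11})^{1/3}$. It attracts a neighborhood of the origin in $\R^{2N}$ that does not depend on $\mu$.
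\end{proposition}

\begin{proof}
Divide the field with letter $i$ by $|d^i|$. Put $y=\dot w_1$ and $z=(w_k,\ \dot w_k+\mathsf C_{k1}w_1)_{k\ge2}$. Then \eqref{norm} holds, and
\[
\ell=0,\qquad \alpha=m=-\frac{\mathsf C_{11}}3\Big(\frac1{|d^L|}+\frac1{|d^R|}\Big),\qquad \beta=|d^L|+|d^R| .
\]
The block $B$ is a positive multiple of the matrix of the damped system with $w_1$ clamped, so it is stable. Let $S_1B+B^TS_1=-I$. Then Theorem~\ref{thmN}(c) applies with $S_0=\eta S_1$ and small $\eta>0$.
\end{proof}

\subsection{A stable singularity that produces a torus}
For the piecewise linear system
\begin{equation}\label{ex}
\dot x=k_1x+y+\sigma_iz,\qquad \dot y=-\sigma_i,\qquad \dot z=-k_2\sigma_ix+Bz,
\end{equation}
formula \eqref{M} gives $\tau=\frac23k_1+B$ and $\Delta=\frac23(k_1B+k_2)$. So every case of Theorem~\ref{thm3} occurs. To compare with the planar theory we need a stability criterion for the singularity itself. It is proved in Appendix~\ref{a:fil}.

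\begin{proposition}\label{p:fil}
Let $n=3$, $B<0$ and $\tau^2<4\Delta$. Then the origin is asymptotically stable for the Filippov system \eqref{red}.
\end{proposition}

Combining this with Theorem~\ref{thm3}(c) and the inequality $2\sqrt\Delta\le\tau_1$, we obtain the following.

\begin{corollary}
Let $n=3$, $B<0<\Delta$ and $\Delta/(2|B|)<\tau<2\sqrt\Delta$. Then the origin is asymptotically stable for $\mu=0$. For small $\mu>0$ the only simple cycle near the origin is repelling. Every solution that starts in a fixed neighborhood of the origin, and does not land on this cycle, converges to an invariant torus.
\end{corollary}

An example is \eqref{ex} with $k_1=3$, $k_2=5$ and $B=-1$. Here $\tau=1$, $\Delta=4/3$ and $\tau_0=2/3$.

\section{Conclusions}
The bifurcation from a fold-fold singularity is governed in every dimension by the matrix $M$. In three dimensions the numbers $B$, $\tr M$ and $\det M$ decide whether it produces nothing, a single cycle, or a cycle and a torus. The cases left out of Theorem~\ref{thm3} are the boundaries between these regimes. We have not studied the motion on the torus, nor the higher-order tangencies that \cite{NSS} allows in the plane. For $n\ge4$, Propositions~\ref{p:av} and~\ref{p:transfer} remain valid, but we do not classify the dynamics of $(A_1)$, which then has dimension at least three.

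\appendix

\section{The characteristic exponent for $\tau>\tau_0$}\label{a:lien}

We complete Step 1 in the proof of Proposition~\ref{p:plane}. The comparison of an arc with a scaled copy of another is a device from the theory of Li\'enard equations; see Coppel \cite{Cop}.

Write \eqref{lien} with $\kappa=1$ as $\ddot H-\varphi(H)\dot H+G(H)=0$, where
\[
\varphi=\tau-\tfrac12H^{-3/2},\qquad G=\Delta H-\tfrac s2H^{-1/2}.
\]
Both functions are increasing. Their zeros $H_0$ and $H_*$ satisfy $H_0<H_*$, since $\varphi(H_*)=\tau-\tau_0>0$. The identity
\begin{equation}\label{ratio}
\frac\varphi G=\frac1{sH}+\frac{\tau-\tau_0}G
\end{equation}
shows that $\varphi/G$ decreases on $(0,H_*)$ and on $(H_*,\infty)$. Put $\zeta=\int_{H_0}^H\varphi\ge0$ and $Y=\zeta-\dot H$. Then
\[
\dot H=\zeta-Y,\qquad \dot Y=G .
\]

A closed orbit crosses each of the transversals $\{\dot H=0,\ H<H_*\}$ and $\{\dot H=0,\ H>H_*\}$ exactly once. On it $\oint G\,dt=0$ and
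\begin{equation}\label{area}
\oint\zeta\,dY=\oint G\,dH+\oint Y\,dY=0 .
\end{equation}
Hence $\oint(\zeta-\zeta(H_*))G\,dt=0$. The integrand is positive for $H\ge H_0$, $H\neq H_*$, so the orbit enters $H<H_0$.

Let $\gamma_1$ and $\gamma_2$ be the images in the $(\zeta,Y)$-plane of its parts in $H\le H_0$ and $H\ge H_0$. They have common ends on the axis $\zeta=0$, one below and one above the origin. Each $\gamma_k$ consists of a graph below the diagonal $Y=\zeta$ and a graph above it, which meet at a point $(\zeta_k,\zeta_k)$. These graphs satisfy
\[
\frac{dY}{d\zeta}=\frac{\psi_k(\zeta)}{\zeta-Y},
\]
where $\psi_k$ is $G/\varphi$ expressed through $\zeta$ on the corresponding side of $H_0$. By \eqref{ratio}, $\psi_1$ is positive and decreasing. The function $\psi_2$ is first negative, and then positive and increasing.

\emph{Claim. If $0<\theta\le1$ and $\theta\zeta_1\le\zeta_2$, then the scaled arc $\theta\gamma_1$ lies between the two graphs of $\gamma_2$ and differs from $\gamma_2$.}

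The scaled arc satisfies the same equation with the positive decreasing function $\psi(\zeta)=\theta\psi_1(\zeta/\theta)$. Consider either the two lower graphs or the two upper graphs. Let $d_1(\zeta)$ and $d_2(\zeta)$ be the values of $|\zeta-Y|$ on $\theta\gamma_1$ and on $\gamma_2$. Then $\omega=d_2-d_1$ satisfies
\[
\omega'=\psi/d_1-\psi_2/d_2 .
\]
We have $\omega(0)\ge0$ and $\omega(\theta\zeta_1)\ge0$. For small $\zeta>0$ we have $\omega'>0$, so $\omega>0$. Suppose that $\omega<0$ on a maximal interval $(\zeta',\zeta'')$. Then $\omega(\zeta')=0$ and $\omega'(\zeta')\le0$, so $\psi_2\ge\psi>0$ at $\zeta'$. By monotonicity this inequality persists on the interval. Hence $\omega'<0$ there, contradicting $\omega(\zeta'')=0$. The claim is proved.

By \eqref{area}, the arcs $\gamma_1$ and $\gamma_2$ bound equal areas with the axis $\zeta=0$. The claim with $\theta=1$ therefore rules out $\zeta_1\le\zeta_2$. Apply it with $\theta=\zeta_2/\zeta_1<1$. Since $\int|d\zeta|/|\zeta-Y|$ is invariant under scaling,
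\[
\oint\varphi\,dt=\int_{\gamma_2}\frac{|d\zeta|}{|\zeta-Y|}-\int_{\theta\gamma_1}\frac{|d\zeta|}{|\zeta-Y|}<0 .
\]
Thus $d=\langle\varphi\rangle<0$.\qed

\section{Proof of Proposition~\ref{p:fil}}\label{a:fil}

Let $\mu=0$. Define $u$ and $\tilde u$ with the letter $R$ for $x\ge0$ and the letter $L$ for $x\le0$. The two expressions for $\tilde u$ satisfy $\tilde u^R-\tilde u^L=x(2\beta e_1+yb)$ with a constant vector $b$. So $\tilde u$ is a Lipschitz function of $(x,y,z)$. Note also that $|u|$ is comparable to $|x|+y^2+|z|$.

Consider a Filippov solution. Where $x\ne0$, Lemma~\ref{l:nf} gives $\dot{\tilde u}=Mu+O(|u|^{3/2})$. At almost every time with $x=0$, the velocity is $\theta F^R+(1-\theta)F^L$ with $\theta\in[0,1]$, and $\dot x=0$. This forces $y=O(|u|)$, so $f^L=O(|u|)$ and $E=O(|u|^2)$. At such times
\[
\dot{\tilde u}=\theta\,(\tilde u^R)'F^R+(1-\theta)(\tilde u^L)'F^L+(1-\theta)f^L(2\beta e_1+yb)
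=Mu+O(|u|)e_1+O(|u|^{3/2}).
\]
In particular $|\dot{\tilde u}|\le C|\tilde u|$ almost everywhere, so the solution through the origin is constant.

Take solutions with $0\ne u_j(0)\to0$. The functions $\tilde u_j/|u_j(0)|$ are uniformly Lipschitz on bounded intervals. Each limit $v=(H,Z)$ satisfies $|v(0)|=1$, $H\ge0$ and $\dot Z=cH+BZ$. It also satisfies $\dot v=Mv$ wherever $H>0$.

The eigenvalues of $M$ are not real. So $\ell\ne0$, and each component of $\{t:H(t)>0\}$ has length at most $2\pi/\sqrt{4\Delta-\tau^2}$. A component ends at a point with $\ell Z<0$. Unless it begins at $t=0$, it begins at a point with $\ell Z>0$. While $H=0$ we have $\dot Z=BZ$, and the sign of $Z$ is preserved. Hence there is at most one component, and $|v(t)|\le Ce^{Bt}$ with $C$ depending only on $M$.

Choose $T$ with $Ce^{BT}<1/2$. Then every Filippov solution with small $u(0)$ satisfies $|u(T)|\le|u(0)|/2$, and $u=O(|u(0)|)$ on $[0,T]$. Iterating this estimate proves asymptotic stability.\qed

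\end{document}
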